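\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorems \ref{pres}, \ref{denom} and \ref{modules}}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Growth of contragredient Lie superalgebras and\\ the structure of $Q^{\pm}(m,n,t)$}
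\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a contragredient Lie superalgebra whose Cartan matrix has no zero rows either has finite growth or contains a free subalgebra of rank two, and we determine the matrices on each side. For $Q^{\pm}(m,n,t)$, the family of infinite growth in Hoyt's classification of regular Kac-Moody superalgebras, we find the defining relations, the root multiplicities and the characters of the integrable highest weight modules.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Hoyt \cite{H08} classified the indecomposable regular Kac-Moody superalgebras $\g(A)$ with an isotropic simple root. For symmetrizable $A$ they are the algebras of finite growth, which were listed by van de Leur \cite{L89}. For non-symmetrizable $A$ there are three families, $q(n)^{(2)}$, $S(1,2,\alpha)$ and $Q^{\pm}(m,n,t)$, of which only the last has infinite growth. We strengthen both halves of this theorem.

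In the first half, finite growth can be weakened to the absence of a free subalgebra. The resulting dichotomy needs neither symmetrizability, nor regularity, nor an isotropic root.

\begin{introA}
Let $A$ be indecomposable with no zero rows. Then either $\g(A)$ has finite growth and $A$ belongs to an explicit list, or two root vectors of $\g(A)$ generate a free Lie superalgebra and $\g(A)$ has exponential growth. In particular, if $A$ is symmetrizable and has an isotropic simple root, then $\g(A)$ is regular Kac-Moody as soon as it has no such free subalgebra.
\end{introA}

For symmetrizable Kac-Moody Lie algebras this dichotomy is classical. Hoyt and Serganova \cite{HS07} studied finite growth for arbitrary matrices. We use their rank two subalgebras and a variant of their singular reflections. Their basic lower bound is a partition function, which leaves room for intermediate growth. Our list also enlarges theirs, as recorded in \cite[Theorem 7.1]{H09}: any number of copies of $D(2,1,0)$ and $\widehat D(2,1,0)$ can be glued along a common $\mathfrak{sl}(2)$.

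In the second half, $Q^{\pm}(m,n,t)$ is specified only by its Cartan matrix. Up to relabelling and rescaling, this is the following matrix, with three odd simple roots:
\begin{equation}\label{Q}
\begin{pmatrix}0&1&-q_1\\-q_2&0&1\\1&-q_3&0\end{pmatrix},
\qquad q_i>1,\qquad q_i+\frac1{q_{i+1}}=M_i .
\end{equation}
Here indices are taken modulo $3$, and $(M_1,M_2,M_3)=(1-m,1-n,1-t)$ are integers $\ge2$, not all equal to $2$. The set of roots was found by Gorelik and Kerbis \cite{GK23}. The question of defining relations was left open for this family by Gorelik, Hinich and Serganova \cite{GHS}, and the lack of a denominator identity for non-symmetrizable superalgebras is noted in \cite{G26}. Let $W$ be the Weyl group, and put
\[
R=\prod_{\gamma\in\Delta_0^+}(1-e^{-\gamma})^{\dim\g_\gamma}
\prod_{\gamma\in\Delta_1^+}(1+e^{-\gamma})^{-\dim\g_\gamma}.
\]

\begin{introB}
Let $A$ be the matrix \eqref{Q}.
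\begin{enumerate}
\item $\g(A)$ is defined by the Chevalley relations, the relations $[X_i,X_i]=0$ and
\[
(\ad X_{i+1}\ad X_i)^{M_i}X_{i+2}=q_iq_{i+1}(\ad X_i\ad X_{i+1})^{M_i}X_{i+2},
\]
and the same relations among the $Y_i$.
\item The sign $\eta(w\alpha_1)=\det w$ is well defined, and
\[
R=1-\sum_{\alpha\in W\alpha_1\cap\Delta^+}\eta(\alpha)\frac{e^{-\alpha}}{1+e^{-\alpha}}.
\]
\item Every integrable highest weight module is irreducible and unitarizable. If its highest weight $\lambda$ is nonzero, its character is $R^{-1}\sum_{w\in W}\det(w)e^{w\lambda}$.
\end{enumerate}
\end{introB}

The usual Casimir operator is not available here, so we use a Bochner identity for the homology of $\n^-$. For loop algebras this K\"ahler method goes back to Teleman \cite{T95}; see also \cite{Sl}. The closest work is by Chen, Su and Yang \cite{CSY}, who prove that the Serre relations define non-symmetrizable Kac-Moody Lie algebras. They use a Bochner identity on two-chains, and they obtain the positive metric it needs by unfolding the matrix to a simply laced tree. That unfolding does not apply to \eqref{Q}, which has irrational entries and off-diagonal entries of both signs. We prove the identity for superalgebras, in every degree and with coefficients, and in a form from which the positivity of the metric itself follows by induction.

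We do not obtain a realization of $Q^{\pm}(m,n,t)$ by matrices or vector fields. Nor do we determine relations or characters for non-symmetrizable superalgebras with an odd non-isotropic simple root. These lie outside Hoyt's list, and for them the metric is indefinite.

\section{Preliminaries}

\subsection{Contragredient Lie superalgebras}

Let $A=(a_{ij})_{i,j\in I}$ be a finite complex matrix and let $p:I\to\Z_2$. Choose a realization $(\h,\alpha_i,h_i)$ with $\alpha_j(h_i)=a_{ij}$. Let $\bar\g(A)$ be generated by the abelian algebra $\h$ and elements $X_i,Y_i$ of parity $p(i)$, subject to the Chevalley relations
\[
[h,X_i]=\alpha_i(h)X_i,\qquad[h,Y_i]=-\alpha_i(h)Y_i,\qquad[X_i,Y_j]=\delta_{ij}h_i.
\]
Then $\g(A)=\n^-\oplus\h\oplus\n^+$ is its quotient by the largest ideal meeting $\h$ trivially. We rescale rows freely, and we take $a_{ii}\in\{0,2\}$ except when a matrix is made symmetric. We use the following standard facts, where $i\ne j$.
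\begin{itemize}
\item[(P1)] A weight vector of $\n^+$ of height at least $2$ which is killed by every $\ad Y_i$ is zero. The same holds for $\n^-$ and the $X_i$.
\item[(P2)] $[Y_i,[X_i,X_j]]=\pm a_{ij}X_j$ and $[[X_i,X_j],[Y_i,Y_j]]=\pm(a_{ij}h_j+a_{ji}h_i)$.
\item[(P3)] Let $a_{ij}\ne0$. If $a_{ii}=2$ and $a_{ij}\in2^{p(i)}\Z_{<0}$, then $(\ad X_i)^kX_j\ne0$ exactly for $k\le-a_{ij}$. If $a_{ii}=0$ and $p(i)=1$, this holds exactly for $k\le1$. Otherwise it holds for all $k$.
\end{itemize}

Let $\g_N$ be the component of height $N$. We say that $\g(A)$ has \emph{finite growth} if $\sum_{|j|\le N}\dim\g_j$ is bounded by a polynomial in $N$, and \emph{exponential growth} if this sum exceeds $c^N$ for some $c>1$ and all large $N$.

\subsection{Odd reflections}

Elements of $I$ are called \emph{vertices}. A vertex $i$ is \emph{isotropic} if it is odd and $a_{ii}=0$. It is \emph{singular} if $a_{ij}=0\ne a_{ji}$ for some $j$, and \emph{regular} otherwise. The \emph{odd reflection} at a regular isotropic vertex $k$ replaces $\alpha_k$ by $-\alpha_k$. For each $i$ with $a_{ki}\ne0$ it replaces $\alpha_i$ by $\alpha_i+\alpha_k$ and $h_i$ by $a_{ki}h_i+a_{ik}h_k$. The result is another base of $\g(A)$, in which all positive roots except $\alpha_k$ stay positive. Odd reflections preserve symmetrizability, indecomposability and the absence of zero rows \cite{HS07}.

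We call $A$ a \emph{generalized Cartan matrix} if all vertices are regular, the row of an even vertex with $a_{ii}=0$ is zero, and $a_{ii}=2$ implies $a_{ij}\in2^{p(i)}\Z_{\le0}$ for $j\neq i$. If this persists under all sequences of odd reflections, then $\g(A)$ is \emph{regular Kac-Moody}.

\begin{theorem}[Kac \cite{K78}, Hoyt \cite{H08}]\label{known}
Let $A$ be indecomposable and let $\g(A)$ be regular Kac-Moody. Then $\g(A)$ has finite growth, except in the following two cases:
\begin{enumerate}
\item all $a_{ii}=2$ and $A$ is of indefinite type;
\item odd reflections carry $A$, up to relabelling and rescaling, to a matrix \eqref{Q}.
\end{enumerate}
The matrices \eqref{Q} are nonsingular and not symmetrizable, and the $q_i$ are irrational.
\end{theorem}

\subsection{Subsystems}

\begin{definition}
A matrix is \emph{wild} if two root vectors in $\n^+$ freely generate a free Lie superalgebra. It is \emph{tame} if it is not wild and has no zero rows.
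\end{definition}

A wild matrix gives exponential growth. If $x,y$ are free generators, then $[x,y]$ and $[x,[x,y]]$ also generate a free subalgebra, and they have height at least $2$. Hence wildness is preserved by odd reflections.

A \emph{subsystem} is a finite family $x_k\in\g_{\beta_k}$, $y_k\in\g_{-\beta_k}$ such that the $\beta_k$ are positive roots, some linear function equals $1$ on all of them, and $[x_k,y_l]=\delta_{kl}t_k$ with $t_k\ne0$. Its matrix is $B=(\beta_l(t_k))_{k,l}$, with the parities of the $x_k$. Principal submatrices are examples.

\begin{lemma}\label{sub}
If the matrix $B$ of a subsystem is wild, then $A$ is wild.
\end{lemma}

\begin{proof}
We claim that a Lie polynomial which vanishes on the $x_k$ vanishes on the generators $X_k$ of $\g(B)$. Using the linear function, we may assume it is homogeneous, of degree $r$. For $r=1$ the claim follows from $t_k\neq0$. For $r>1$, applying $\ad y_l$ in $\g(A)$ or $\ad Y_l$ in $\g(B)$ gives the same polynomial of degree $r-1$, so the claim follows by induction and (P1). Thus the algebra generated by the $x_k$ maps onto the positive part of $\g(B)$. Two free root vectors there lift to root vectors, which are again free.
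\end{proof}

We use this lemma below without further reference.

\section{Classification of tame matrices}

\subsection{Regular matrices}

The subsystems used for (b) and (c) below are taken from \cite[Section 3]{HS07}.

\begin{lemma}\label{two}
A $2\times2$ matrix $A$ is wild in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ is symmetric and its entries have positive real part;
\item[(b)] $a_{11}=2$ and $a_{12}=0\ne a_{21}$;
\item[(c)] $a_{12}a_{21}\ne0$ and $A$ is not a generalized Cartan matrix;
\item[(d)] $a_{11}=a_{22}=2$ and $a_{12}\le-7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use the argument of Gabber and Kac \cite{GK81}, which does not depend on parities. Let $\mathfrak r$ be the ideal of relations of $\n^-$. Then $\mathfrak r/[\mathfrak r,\mathfrak r]$ embeds in the sum of the Verma modules of highest weights $-\alpha_1,-\alpha_2$ \cite[Proposition 9.11]{K90}, on which the Casimir operator vanishes. If $\mathfrak r\ne0$, a relation of least height gives a singular vector of some weight $-k_1\alpha_1-k_2\alpha_2$ with $k_1+k_2\ge2$. Its Casimir eigenvalue is
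\[
k_1(k_1-1)a_{11}+2k_1k_2a_{12}+k_2(k_2-1)a_{22}\ne0,
\]
a contradiction. So $\n^\pm$ are free.

(b) By (P2), $X_1$ and $[X_1,X_2]$ give a subsystem in which both coroots are $h_1$. All entries of its matrix equal $2$, so (a) applies.

(c) The matrix is symmetrizable, so $\g(A)$ has an invariant form. Put $\beta_k=\alpha_2+k\alpha_1$. Since $3\alpha_1$ is not a root, two roots $\beta_k,\beta_{k+3}$ give a subsystem whose matrix is their Gram matrix. We have
\[
(\beta_k,\beta_l)=(\alpha_2,\alpha_2)+(k+l)(\alpha_1,\alpha_2)+kl(\alpha_1,\alpha_1).
\]
By (P3) we may assume that every $\beta_k$, $k\geq0$, is a root. As $k\to\infty$ the entries of the Gram matrix are nonzero and their ratios tend to $1$. So (a) applies after rescaling.

(d) By (b) and (c) we may assume that $A$ is a generalized Cartan matrix. Put $N=-a_{12}$ and normalize $(\alpha_1,\alpha_1)=2$, so that $(\alpha_2,\alpha_2)\le2N$. If $k$ and $l$ are within distance $2$ of $N/2$, then $\beta_k,\beta_l$ are roots and
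\[
(\beta_k,\beta_l)=(\alpha_2,\alpha_2)+2(k-\tfrac N2)(l-\tfrac N2)-\tfrac{N^2}2\le2N+8-\tfrac{N^2}2<0.
\]
Take $k=\lfloor N/2\rfloor-1$ and argue as in (c).
\end{proof}

\begin{corollary}\label{gcm}
A matrix which is not wild and has no singular vertex is a generalized Cartan matrix. If $A$ is symmetrizable and not wild, then $\g(A)$ is regular Kac-Moody.
\end{corollary}

\begin{lemma}\label{indef}
In both exceptional cases of Theorem~\ref{known}, $A$ is wild.
\end{lemma}

\begin{proof}
For \eqref{Q}, the roots $\alpha_i+\alpha_{i+1}$ give an even subsystem. Row $i$ of its matrix has $2$ on the diagonal and $1-M_i$ elsewhere, so this matrix is indefinite. Hence it suffices to treat the first case. Replacing each odd $X_i$ by $[X_i,X_i]$ conjugates $A$ by a positive diagonal matrix, so we may assume that $\g(A)$ is a Kac-Moody Lie algebra.

By \cite[Theorem 4.3]{K90}, some positive combination of the $h_i$ is negative on every simple root. There are infinitely many positive real roots, so $\beta(h_i)\le-7$ for one of them and some $i$. Let $\beta'$ be the lowest root in the $\alpha_i$-string through $\beta$. Then $\beta$ lies on the segment from $\beta'$ to its reflection in $\alpha_i$. If $\beta'$ were imaginary, every Weyl conjugate of $\beta$ would be positive, which is false. So $\beta'$ is real, and Lemma~\ref{two}(d) applies to the subsystem given by $\alpha_i,\beta'$.
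\end{proof}

\subsection{Twin vertices}

A set of vertices is a set of \emph{twins} if their rows are equal and their diagonal entries are zero. We produce twins in two ways.

First, suppose that $a_{kk}=0$, and that $a_{ks}=0\ne a_{sk}$ for all $s$ in a set $S$. Replace $X_s$ by $[X_s,X_k]$ for $s\in S$, and similarly for $Y_s$. By (P2) we get a subsystem in which each new vertex has coroot $h_k$. Call its matrix $A^{k,S}$. The set $S\cup\{k\}$ consists of twins in $A^{k,S}$. The roots of the subsystem span the root lattice, so $A^{k,S}$ is tame if $A$ is.

Second, for $a_{kk}=0$ put $J=\{j\ne k\mid a_{kj}=0\}$. Let $U_k^\pm$ be the sum of the spaces $\g_{\pm\beta}$ with $\beta\in\alpha_k+\sum_{j\in J}\Z\alpha_j$.

\begin{lemma}\label{U}
The bracket is a nondegenerate pairing $U_k^+\times U_k^-\to\mathbb Ch_k$. If $a_{kl}\ne0$, then finitely many dual root vectors of $U_k^\pm$, together with $X_l,Y_l$, form a subsystem in which the former are twins.
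\end{lemma}

\begin{proof}
The space $U_k^+$ is generated from $X_k$ by the $\ad X_j$, $j\in J$, and similarly for $U_k^-$. Since $h_k$ commutes with these $X_j$ and $Y_j$, we get $[X_k,U_k^-]=\mathbb Ch_k$, and then $[U_k^+,U_k^-]=\mathbb Ch_k$ by the Jacobi identity. The kernel of the pairing in $U_k^+$ is stable under the $\ad Y_j$, $j\in J$, and does not contain $X_k$. A vector of least height in it is killed by every $\ad Y_i$, so it is zero by (P1). The last assertion holds because no $\beta-\alpha_l$ is a root.
\end{proof}

\begin{lemma}\label{star}
Suppose that $A$ is not wild and consists of a set $T$ of twins and one more vertex $k$, with $a_{tk}a_{kt}\ne0$ for all $t\in T$. Then the twins are odd and $|T|\le2$. If $T=\{t,t'\}$, then either $k$ is even with $a_{kk}=2$ and $a_{kt}=a_{kt'}=-1$, or $k$ is isotropic with $a_{kt}=-a_{kt'}$.
\end{lemma}

\begin{proof}
The matrix is symmetrizable, so $\g(A)$ is regular Kac-Moody by Corollary~\ref{gcm}. In particular the twins are odd. Normalize $a_{tk}=1$, and let $t\ne t'$ be twins.

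Let $k$ be isotropic, and reflect at $k$. The root $\alpha_t+\alpha_k$ has normalized coroot $h_t+h_k/a_{kt}$, whose value on $\alpha_{t'}+\alpha_k$ is $1+a_{kt'}/a_{kt}$. So $a_{kt'}/a_{kt}$ and its inverse are both $\le-1$. The ratio is therefore $-1$, which also excludes a third twin.

Let $a_{kk}=2$ and $a_{kt}=-r$, and reflect at $t$. If $r\ge2$, the normalized coroot of $\alpha_k+\alpha_t$ is $(h_k-rh_t)/(1-r)$, which is positive on $\alpha_{t'}$. So $r=1$ for every twin, and $k$ is even. After the reflection $k$ is isotropic and has equal entries at all the remaining twins. By the previous case only one remains.
\end{proof}

\begin{lemma}\label{twins}
Let $T$ be a set of at least two twins in a tame matrix. If $t\in T$ and $a_{tk}\ne0$, then $a_{kt}\ne0$. Moreover, $T$ consists of exactly two odd vertices.
\end{lemma}

\begin{proof}
Such a $k$ exists since there are no zero rows. So the second assertion follows from the first and Lemma~\ref{star}. We use descending induction on $|T|$, with the size of the matrix fixed.

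Suppose that $a_{ks}=0\ne a_{sk}$ for some $s\in T$. Then $a_{kk}=0$ by Lemma~\ref{two}(b). If $a_{kt}=0$ for all $t\in T$, then $A^{k,T}$ is tame and has $|T|+1\ge3$ twins, contrary to the induction hypothesis.

So $a_{kt}\ne0$ for some $t\in T$. Apply Lemma~\ref{U} to the submatrix on $\{s,t,k\}$. The weights $\alpha_k+j\alpha_s$ of $U_k^+$ all take the value $a_{tk}\ne0$ on $h_t$. By (P3) they occur for $j=0,1$, and also for $j=2$ if $s$ is even. This gives a subsystem as in Lemma~\ref{star}, with centre $t$, which has an even twin or three twins. That is impossible.
\end{proof}

\subsection{Singular matrices}

\begin{lemma}\label{sing}
Let $A$ be tame, and let $s$ and $0$ be vertices with $a_{s0}=0\ne a_{0s}$. Put $K=K_s=\{k\mid a_{sk}\ne0\}$. Let $k\in K$ and $j\notin K\cup\{s,0\}$.
\begin{enumerate}
\item The vertex $s$ is isotropic, the vertex $0$ is even, $a_{00}=2$ and $a_{0s}=-1$.
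\item $a_{js}=a_{j0}=0$.
\item Either $k$ is even with $(a_{kk},a_{ks},a_{k0})=(2,-1,0)$, or $k$ is isotropic with $(a_{ks},a_{k0})=(1,-2)$ after rescaling.
\item $a_{jk}=a_{kj}=0$.
\item If $l\in K\setminus\{k\}$, then $a_{sl}=-a_{sk}$, and $a_{kl}=0$ when $k$ is even. In particular $|K|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{two}(b), $a_{ss}=0$. The tame matrix $A'=A^{s,\{0\}}$ has twins with roots $\alpha_s$ and $\alpha_s+\alpha_0$. Lemmas \ref{twins} and \ref{star} show that both are odd, and they give (3). If $\dim U_s^+\ge3$, then Lemma~\ref{U} gives a tame matrix with three twins, one of which is $s$, and one further vertex $k$. So $U_s^+$ is spanned by $X_s$ and $[X_0,X_s]$, and (P3) gives (1). Both vectors are killed by $\ad X_j$, and applying $\ad Y_j$ gives (2).

By (1) and Lemma~\ref{two}(c), every tame matrix has the property
\begin{equation}\label{sign}
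a_{ii}=2\quad\Longrightarrow\quad a_{ii'}\in\Z_{\le0}\ \text{ for all }i'\ne i.
\end{equation}
The twins of $A'$ are regular by (2), and they remain so after reflection at either of them. Such a reflection changes the parity of $k$. So after at most one reflection we have a base $\{\beta_i\}$ of $\g(A')$ in which $k$ is even, with coroot $t$. Let $\sigma$ be the sum of the two twin roots. By Lemmas \ref{twins} and \ref{star}, each of them takes the value $-1$ on $t$.

Now reflect at both twins. Then $\beta_j$ is unchanged, and $\beta_l$ becomes $\beta_l+\sigma$ for $l\in K$. As a function on the root lattice, the normalized coroot of $k$ becomes $t'=2h_s/a_{sk}-t$. Therefore
\[
\beta_j(t)+\beta_j(t')=0,\qquad\beta_l(t)+(\beta_l+\sigma)(t')=2+2a_{sl}/a_{sk}.
\]
For $l\ne k$, all four terms on the left are $\le0$ by \eqref{sign}. The first equation gives $\beta_j(t)=0$, and then $\beta_k(h_j)=0$ by Lemma~\ref{two}(b). This is (4). The second gives $a_{sl}/a_{sk}\le-1$. By symmetry the ratio is $-1$, and so $\beta_l(t)=0$. This is (5).
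\end{proof}

\begin{definition}
A \emph{bouquet} is a matrix with an even vertex $0$, $a_{00}=2$, whose other vertices are divided into one or more \emph{petals}. A petal consists of an isotropic vertex $s$, an even vertex $k$, and possibly a second even vertex $l$, with
\[
a_{0s}=-1,\qquad a_{sk}=1,\ a_{ks}=-1,\ a_{kk}=2,\qquad a_{sl}=a_{ls}=-1,\ a_{ll}=2.
\]
All other entries are zero. We also put
\[
S_z=\begin{pmatrix}2&-1&-1\\z&0&1\\-2-z&1&0\end{pmatrix},\qquad p=(0,1,1).
\]
\end{definition}

The bouquets with one petal give $D(2,1,0)$ and $\widehat D(2,1,0)$. Two petals of the smaller kind give $\mathfrak{sl}(2)\ltimes(\mathfrak{psl}(2|2)\oplus\mathfrak{psl}(2|2))$.

\begin{proposition}\label{singular}
An indecomposable tame matrix with a singular vertex is a bouquet or $S_0$. These matrices give superalgebras of finite growth.
\end{proposition}

\begin{proof}
We use the notation and the numbered assertions of Lemma~\ref{sing}.

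\textbf{Case 1:} for some singular $s$, the set $K_s$ contains an isotropic vertex $k$. Since $a_{k0}\ne0$, Lemma~\ref{two}(b) and \eqref{sign} give $a_{0k}\le-1$. For $l\in K_s$ put $\beta_l=\alpha_l$ if $l$ is even, and $\beta_l=\alpha_s+\alpha_l$ if $l$ is isotropic. In the latter case the coroot is $h_s/a_{sl}+h_l$.

Together with $\alpha_0$, these roots give an even subsystem with diagonal entries $2$. By Lemmas \ref{two} and \ref{indef}, its components are generalized Cartan matrices of finite or affine type. The entries between $\alpha_0$ and $\beta_k$ are $-2$ and $a_{0k}-1$. So $a_{0k}=-1$, and these two roots form a whole component. Another $\beta_l$ would be joined to $\alpha_0$ if $l$ is isotropic, and to $\beta_k$ if $l$ is even. Hence $K_s=\{k\}$.

Any further vertex $j$ is joined to neither $s$ nor $k$, and has $a_{j0}=0$. If $a_{0j}\ne0$, then (2), applied with $j$ in place of $s$, gives $a_{k0}=0$, which is false. Since $A$ is indecomposable, $A=S_0$.

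\textbf{Case 2:} every $K_s$ consists of even vertices. Fix $s$ and $0$. By (2) and (3), $a_{j0}=0$ for all $j\ne0$. So every $j\neq0$ with $a_{0j}\ne0$ is singular. By Lemma~\ref{sing}, $\{j\}\cup K_j$ is then a petal, joined to the other vertices only through $a_{0j}$. Thus $A$ is a bouquet.

It remains to prove finite growth. In a bouquet with one petal, change $a_{s0}$ to $z$, and change $a_{sl}$, if present, to $-1-z$. For transcendental $z$, these matrices and $S_z$ belong to the families $D(2,1,\alpha)$, $D(2,1,\alpha)^{(1)}$ and $S(1,2,\alpha)$, which have finite growth \cite{H08}. By (P1), each root multiplicity is the rank of a matrix with entries in $\mathbb Q[z]$. So it can only drop at $z=0$.

In a general bouquet, attach to each petal the algebra generated by its $X_i$ and by $[X_0,X_s]$. This algebra is stable under $\ad X_0$. If $i$ and $s$ lie in different petals, then $[X_i,[X_0,X_s]]=0$ by (P1). Applying $\ad X_0$, we see that the algebras of different petals commute. So $\n^+$ is the sum of these algebras and $\mathbb CX_0$, and the growth is finite.
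\end{proof}

\subsection{Classification theorem}

\begin{theorem}\label{main}
For an indecomposable matrix $A$ with no zero rows, the following are equivalent:
\begin{enumerate}
\item $\g(A)$ has finite growth;
\item $\g(A)$ does not have exponential growth;
\item no two root vectors of $\g(A)$ freely generate a free Lie superalgebra;
\item either $\g(A)$ is regular Kac-Moody and is not one of the exceptions in Theorem~\ref{known}, or odd reflections carry $A$, up to relabelling and rescaling, to a bouquet or to $S_0$.
\end{enumerate}
If $A$ is symmetrizable and has an isotropic vertex, these conditions hold if and only if $\g(A)$ is regular Kac-Moody.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Assume (3). Then all matrices obtained from $A$ by odd reflections are tame. If one of them has a singular vertex, apply Proposition~\ref{singular}. Otherwise $\g(A)$ is regular Kac-Moody by Corollary~\ref{gcm}, and Lemma~\ref{indef} excludes the exceptions. This gives (4). Finally, (4) implies (1) by Theorem~\ref{known} and Proposition~\ref{singular}. The last assertion holds because bouquets, $S_0$ and \eqref{Q} are not symmetrizable.
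\end{proof}

\begin{remark}
Zero rows must be excluded. Add to the matrix of $A_1^{(1)}$ a vertex $3$ with zero row, $a_{13}=-1$ and $a_{23}=0$. By Lemma~\ref{U} and (P1), $U_3^-$ is the basic module of $A_1^{(1)}$ and $[U_3^-,U_3^-]=0$. The growth is then of the type $\exp(c\sqrt N)$.
\end{remark}

\section{A Bochner identity}

In this section $A$ is any real matrix, and $\g=\g(A)$ is taken over $\mathbb R$. Choose $\rho\in\h^*$ with $\rho(h_i)=a_{ii}/2$. Let $*$ be the linear involution with
\[
X_i^*=Y_i,\qquad h^*=h,\qquad[x,y]^*=[y^*,x^*].
\]
Write $x=x_-+x_0+x_+$ for the triangular decomposition, and put $x_\bb=x_0+x_+\in\bb=\h\oplus\n^+$. Fix a basis $f_a\in\g_{-\gamma_a}$ of $\n^-$, and put $e_a=f_a^*$. In an exponent of $-1$, an element stands for its parity, and $a$ stands for the parity of $f_a$. Define $\Gamma^a_{bc}$ by either of the equivalent formulas
\[
[e_b,f_a]_-=\sum_c\Gamma^a_{bc}f_c,\qquad[e_a,f_b]_+=\sum_c\Gamma^a_{bc}e_c.
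\]

The next lemma is a form of the known fact that $2\rho$ is a semi-infinite character; see \cite{So98} for Lie algebras.

\begin{lemma}\label{trace}
$\displaystyle\sum_{b,c}(-1)^{bc}\Gamma^a_{bc}\Gamma^{a'}_{cb}=(\gamma_a-2\rho)([e_a,f_{a'}]_0)$.
\end{lemma}

\begin{proof}
Let $\theta_x$ be the operator $y\mapsto[x,y]_\bb$ on $\bb$. Then $\Theta(x,y)=\theta_{[x,y]}-[\theta_x,\theta_y]$ has finite rank. The supertrace vanishes on supercommutators with an operator of finite rank. So the Jacobi identity shows that
\[
\omega(x,y)=\operatorname{str}\Theta(x,y)-2\rho([x,y]_0)
\]
is a $2$-cocycle. It vanishes when $x,y$ both lie in $\bb$ or both lie in $\h\oplus\n^-$. For $e\in\n^+$ and $f\in\n^-$ we have $\Theta(e,f)y=[e,[f,y]_-]_\bb$. In particular $\omega(X_i,Y_j)=0$. For $y\in\n^-$,
\[
\omega(X_i,[Y_j,y])=\omega([X_i,Y_j],y)\pm\omega(Y_j,[X_i,y])=0.
\]
So each $X_i$ lies in the kernel of $\omega$. This kernel is a subalgebra, hence it contains $\n^+$.

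Now compute $\operatorname{str}\Theta(e_a,f_{a'})$ for $\gamma_a=\gamma_{a'}$; in the other cases the lemma reads $0=0$. The space $\h$ contributes $\gamma_a([e_a,f_{a'}])$. The vector $e_c$ contributes $-\sum_b(-1)^{c+ac}\Gamma^{a'}_{cb}\Gamma^a_{bc}$. In a nonzero term $a\equiv b+c$, so $c+ac\equiv bc$.
\end{proof}

Let $V$ be an irreducible highest weight module with real highest weight. Let $C_k=\Lambda^k\n^-\otimes V$, where $\Lambda$ is the exterior superalgebra, and let $C_k^\mu$ be the part of weight $\mu$. We regard $\Lambda\n^-$ as the free supercommutative algebra on $\n^-$ with reversed parity. Let $\ep(z)$ be multiplication by $z\in\n^-$, put $\ep_a=\ep(f_a)$, and let $\iota_a$ be the derivation with $[\iota_a,\ep_b]=\delta_{ab}$. Let $\pi(x)$ be the action of $x$ on the factor $V$, so that it supercommutes with all $\ep_a,\iota_a$. For $z\in\n^-$ and $x\in\bb$ put
\[
L_z=\pi(z)+\sum_a\ep([z,f_a])\iota_a,\qquad\nabla_x=\pi(x)+\sum_a\ep([x,f_a]_-)\iota_a,
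\]
and write $L_a=L_{f_a}$, $\nabla_a=\nabla_{e_a}$. The homology $\mathrm H_k(\n^-,V)$ is computed by
\[
\partial=\sum_a(-1)^a\pi(f_a)\iota_a+\frac12\sum_{b,c}(-1)^b\ep([f_b,f_c])\iota_c\iota_b,
\]
which satisfies Cartan's formula $[\ep(z),\partial]=L_z$. Define
\[
d=\sum_a(-1)^a\ep_a\nabla_a,\qquad N_c=L_c+\sum_{a,b}(-1)^{bc}\Gamma^a_{bc}\ep_a\iota_b.
\]
All these sums are finite on each vector. For Lie algebras, trivial $V$ and two-chains, compare \cite[Sections 6 and 7]{CSY}.

\begin{lemma}\label{box}
On chains of weight $\mu$,
\[
\partial d+d\partial=\sum_cN_c\nabla_c+\sum_{a,b}(\mu+2\rho)([e_a,f_b]_0)\,\ep_a\iota_b.
\]
\end{lemma}

\begin{proof}
We first show that, for homogeneous $e\in\n^+$,
\begin{equation}\label{comm}
[\nabla_e,\partial]=\sum_b(-1)^b\nabla_{[e,f_b]_\bb}\iota_b.
\end{equation}
Both sides kill $C_0$, so it suffices to apply $(-1)^{e(z+1)}[\ep(z),\,\cdot\,]$ to them. The results are, respectively,
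\[
[\nabla_e,L_z]-L_{[e,z]_-}\qquad\text{and}\qquad\nabla_{[e,z]_\bb}-\sum_b(-1)^{zb}\ep([[e,f_b]_\bb,z]_-)\iota_b.
\]
They are equal, because for $w\in\n^-$ the Jacobi identity gives
\[
[e,[z,w]]_--(-1)^{ez}[z,[e,w]_-]=[[e,z],w]_--(-1)^{zw}[[e,w]_\bb,z]_-.
\]
Cartan's formula and \eqref{comm} now give
\[
\partial d+d\partial=\sum_aL_a\nabla_a+\sum_{a,b}(-1)^{a+b}\ep_a\nabla_{[e_a,f_b]_\bb}\iota_b.
\]
In the last sum, the components in $\h$ contribute $\sum(\mu+\gamma_a)([e_a,f_b]_0)\ep_a\iota_b$. Since $[\iota_b,\nabla_c]=\sum_{a'}\Gamma^{a'}_{cb}\iota_{a'}$, the components in $\n^+$ contribute
\[
\sum_{a,b,c}(-1)^c\Gamma^a_{bc}\ep_a\nabla_c\iota_b=\sum_{a,b,c}(-1)^{bc}\Gamma^a_{bc}\ep_a\Big(\iota_b\nabla_c-\sum_{a'}\Gamma^{a'}_{cb}\iota_{a'}\Big).
\]
Now apply Lemma~\ref{trace}.
\end{proof}

For $\nu\in\h^*$ define a symmetric form on $\n^-$ by
\[
(x,y)_\nu=\nu([x^*,y]_0).
\]
Choose the basis $f_a$ orthogonal, and orthonormal in each root space on which the form is positive definite. If $f_b$ and $f_c$ have norm $1$, then expanding $\nu([[e_c,e_b],f_a]_0)$ gives, for every $a$,
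\begin{equation}\label{kahler}
([f_b,f_c],f_a)_\nu=\Gamma^a_{bc}-(-1)^{bc}\Gamma^a_{cb}.
\end{equation}
Extend the contravariant form $\ip{\ }{\ }$ of $V$ to chains as follows. Distinct monomials in the $\ep_a$ are orthogonal, and $\prod\ep_a^{k_a}$ multiplies the form by $\prod k_a!\,(f_a,f_a)_\nu^{k_a}$. Then $\pi(x)$ is adjoint to $\pi(x^*)$, and $\ep(z)$ is adjoint to $\sum_a(z,f_a)_\nu\iota_a$.

\begin{proposition}\label{bochner}
Assume one of the following:
\begin{enumerate}
\item[(i)] $(\ ,\ )_\nu$ is positive definite on $\n^-$;
\item[(ii)] $V$ is trivial, $k=2$, and $(\ ,\ )_\nu$ is positive definite on $\g_{-\beta}$ for all positive roots $\beta$ of smaller height than $-\mu$.
\end{enumerate}
Then $\partial$ and $d$ are adjoint in weight $\mu$, and for $u\in C_k^\mu$,
\begin{equation}\label{B}
\ip{\partial u}{\partial u}+\ip{du}{du}=\sum_c\ip{\nabla_cu}{\nabla_cu}+\sum_{a,b}(f_a,f_b)_{\mu+2\rho}\ip{\iota_au}{\iota_bu}.
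\end{equation}
\end{proposition}

\begin{proof}
Assume (i). We have $(-1)^c\ep_c\ep_b=-(-1)^{bc+b}\ep_b\ep_c$. So by \eqref{kahler} the adjoint of $\partial$ is
\[
\sum_a(-1)^a\ep_a\pi(e_a)+\sum_{a,b,c}(-1)^b\Gamma^a_{bc}\ep_b\ep_c\iota_a=d.
\]
Also by \eqref{kahler}, $N_c=\pi(f_c)+\sum_{a,b}\Gamma^a_{cb}\ep_a\iota_b$, which is the adjoint of $\nabla_c$. Now use Lemma~\ref{box}.

In case (ii), every basis vector which enters this computation has smaller height, and hence norm $1$, except for the vectors $f_a$ spanning $C_1^\mu$. These enter only through the adjoint of $\ep([f_b,f_c])$ and through \eqref{kahler}. Neither requires a condition on $f_a$.
\end{proof}

\begin{corollary}\label{use}
\leavevmode
\begin{enumerate}
\item Assume (i) or (ii). Suppose that $\ip{\ }{\ }$ is positive definite on $C_k^\mu$, on $C_{k+1}^\mu$, and on all chains of weights above $\mu$. Suppose that $(\ ,\ )_{\mu+2\rho}$ is positive semidefinite on the root spaces occurring in $C_k^\mu$. Then $\ip{\ }{\ }$ is positive semidefinite on $\partial C_k^\mu$.
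\item If the form of $V$ and the form $(\ ,\ )_{\mu+2\rho}$ on $\n^-$ are positive definite, then $\mathrm H_k(\n^-,V)_\mu=0$ for all $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Modulo boundaries we may take $u\in C_k^\mu$ orthogonal to $\partial C_{k+1}^\mu$, and then $du=0$. In (1), the right side of \eqref{B} is nonnegative. In (2), take $\nu=\mu+2\rho$. Then the last sum in \eqref{B} is $k\ip uu$, so $\partial u=0$ forces $u=0$.
\end{proof}

\section{The Lie superalgebra $Q^{\pm}(m,n,t)$}

From now on $A$ is the matrix \eqref{Q}, so $\rho=0$. We work over $\mathbb R$; the results pass to $\mathbb C$ by extension of scalars. The vertices $i,i+1$ generate a copy of $\mathfrak{sl}(2|1)$ with positive roots $\alpha_i$, $\alpha_{i+1}$ and $\beta_i=\alpha_i+\alpha_{i+1}$. Every positive root other than the $\alpha_j$ and $\beta_j$ involves all three simple roots. The elements
\[
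E_i=q_{i+1}^{-1/2}[X_i,X_{i+1}],\qquad F_i=E_i^*,\qquad H_i=h_i-h_{i+1}/q_{i+1}
\]
form an $\mathfrak{sl}(2)$-triple, and $E_i,F_i$ act locally nilpotently on $\g$ \cite{H08}. We have
\begin{gather}
\alpha_i(H_i)=\alpha_{i+1}(H_i)=1,\qquad\alpha_{i+2}(H_i)=-M_i,\label{values}\\
\Big(1-\frac1{q_1q_2q_3}\Big)h_i=H_i+\frac{H_{i+1}}{q_{i+1}}+\frac{H_{i+2}}{q_{i+1}q_{i+2}}.\label{cone}
\end{gather}
Since $q_i$ is irrational,
\begin{equation}\label{irr}
\mu\in\textstyle\sum_j\mathbb Q\alpha_j\ \text{ and }\ \mu(h_i)=0\quad\Longrightarrow\quad\mu\in\mathbb Q\alpha_i.
\end{equation}

The group $W$ is generated by the reflections $s_i\mu=\mu-\mu(H_i)\beta_i$. It is the Weyl group of the generalized Cartan matrix $(\beta_j(H_i))$. The operator
\[
\tau_i=\exp(E_i)\exp(-F_i)\exp(E_i)=\exp(-F_i)\exp(E_i)\exp(-F_i)
\]
lifts $s_i$. It preserves the contravariant form of an integrable module. On $\g$ it commutes with $*$, so for a root vector $x$,
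\begin{equation}\label{equiv}
[(\tau_ix)^*,\tau_ix]=s_i[x^*,x].
\end{equation}
Let $D\subset\h^*$ be the set where all $\nu(H_j)>0$. Let $D_i$ be its wall, where $\nu(H_i)=0$ and the other two values are positive. Let $P^+$ be the set of $\lambda$ with all $\lambda(H_j)\in\Z_{>0}$. The second part of the next lemma is in \cite{H08}.

\begin{lemma}\label{hw}
Let $v\ne0$ be a vector of weight $\lambda$ in a $\bar\g(A)$-module on which the $F_j$ are locally nilpotent. If $X_iv=X_{i+1}v=0$ and $\lambda(H_i)=0$, then $\lambda(h_i)=0$. If all $X_jv=0$, then $\lambda\in P^+\cup\{0\}$.
\end{lemma}

\begin{proof}
In the first case $F_iv=0$. Since $[X_{i+1},F_i]$ is a nonzero multiple of $Y_i$, we get $Y_iv=0$ and $h_iv=0$. In the second case all $\lambda(H_j)\in\Z_{\ge0}$. If one of them vanishes, then $\lambda=0$ by the first case and \eqref{cone}.
\end{proof}

\subsection{Positivity}

\begin{proposition}\label{pos}
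Let $\gamma$ be a positive root. The form $(\ ,\ )_\nu$ is positive definite on $\g_{-\gamma}$ for $\nu\in D$, and also for $\nu\in D_i$ if $\gamma\ne\beta_i$. If $\gamma$ is not $W$-conjugate to any $\beta_j$, then $\gamma([x^*,x])\le0$ for all $x\in\g_{-\gamma}$.
\end{proposition}

\begin{proof}
We use induction on the height. For simple roots use \eqref{cone}. If $\gamma=w\beta_j$ and $x\neq0$, then $[x^*,x]$ is a positive multiple of $wH_j$ by \eqref{equiv}. This is a positive real coroot of the matrix $(\beta_j(H_i))$. So it is a nonnegative combination of the $H_i$, and it is proportional to $H_i$ only if $\gamma=\beta_i$ \cite[\S5.1]{K90}. We may therefore assume that $\gamma$ involves all simple roots and is not conjugate to any $\beta_j$.

\textbf{Step 1: null vectors.} Let $\nu\in D$, and let $x\ne0$ lie in the radical of $(\ ,\ )_\nu$ on $\g_{-\gamma}$. Take $x$ as a basis vector $f_a$. By the induction hypothesis, \eqref{kahler} applies and gives $\Gamma^a_{bc}=(-1)^{bc}\Gamma^a_{cb}$. Then Lemma~\ref{trace} and (P1) give
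\begin{equation}\label{null}
\gamma([x^*,x])=\sum_{b,c}(\Gamma^a_{bc})^2>0.
\end{equation}

\textbf{Step 2: the chamber.} Suppose first that $-\gamma\in\overline D$. Then $(\ ,\ )_{-\gamma}$ is positive semidefinite on the root spaces of smaller height. For trivial $V$ we have $\g_{-\gamma}=\partial C_2^{-\gamma}$. So by Corollary~\ref{use}(1), in case (ii), the form $(\ ,\ )_\nu$ is positive semidefinite on $\g_{-\gamma}$ for every $\nu\in D$. Letting $\nu\to-\gamma$ gives $\gamma([x^*,x])\le0$. By \eqref{null}, the form is then definite for $\nu\in D$.

Otherwise $\gamma(H_i)>0$ for some $i$, and $s_i\gamma$ is a positive root of smaller height. By induction and \eqref{equiv}, we have $\gamma([x^*,x])\le0$ on $\g_{-\gamma}$, and the form is positive definite for $\nu\in D_i$. By \eqref{null} it is nondegenerate throughout the connected set $D$. It is positive definite near $D_i$, hence on all of $D$.

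\textbf{Step 3: the walls.} Let $\nu\in D_i$, with $i$ arbitrary. The form is positive semidefinite; suppose that $x=f_a\ne0$ lies in its radical. As a linear function on $\h^*$, $[x^*,x]$ is positive on $D$ and zero at $\nu$. So $[x^*,x]=\kappa H_i$ with $\kappa>0$.

Since $\nu(H_i)=0$, we have $([E_i,x],y)_\nu=(x,[F_i,y])_\nu=0$ for $y\in\g_{\beta_i-\gamma}$. As $\gamma-\beta_i\ne\beta_i$, induction gives $[E_i,x]=0$. Hence $\gamma(H_i)\le0$. Also, in Lemma~\ref{trace} with $a'=a$, the terms with $\gamma_b=\beta_i$ or $\gamma_c=\beta_i$ vanish. Formula \eqref{kahler} applies to all other terms, so
\[
\kappa\,\gamma(H_i)=\sum_{\gamma_b,\gamma_c\ne\beta_i}(\Gamma^a_{bc})^2.
\]
Both sides must be zero. Neither $\gamma-\alpha_i$ nor $\gamma-\alpha_{i+1}$ equals $\beta_i$, so $[X_i,x]=[X_{i+1},x]=0$. Lemma~\ref{hw} gives $\gamma(h_i)=0$, contradicting \eqref{irr}.
\end{proof}

By Corollary~\ref{use}(2) we obtain the following.

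\begin{corollary}\label{vanish}
$\mathrm H_k(\n^-,\mathbb R)_\mu=0$ for all $k\geq0$ and all $\mu\in D$.
\end{corollary}

\subsection{Defining relations}

\begin{theorem}\label{pres}
The superalgebra $\n^-$ has generators $Y_1,Y_2,Y_3$ and the six defining relations
\[
[Y_i,Y_i]=0,\qquad(\ad Y_{i+1}\ad Y_i)^{M_i}Y_{i+2}=q_iq_{i+1}(\ad Y_i\ad Y_{i+1})^{M_i}Y_{i+2}.
\]
The superalgebra $\g$ is the quotient of $\bar\g(A)$ by these relations and the same relations among the $X_i$.
\end{theorem}

\begin{proof}
Every $\ad X_j$ kills $[Y_i,Y_i]$, so we may first impose the quadratic relations. Put $x_j=\ad X_j$, $y_j=\ad Y_j$, $v=Y_3$ and $M=M_1$. Since $y_j^2=0$,
\begin{align*}
x_1(y_1y_2)^Mv&=(q_1-M)v',&x_1(y_2y_1)^Mv&=-q_1v',\\
x_2(y_1y_2)^Mv&=v'',&x_2(y_2y_1)^Mv&=(Mq_2-1)v'',
\end{align*}
where $v'=y_2(y_1y_2)^{M-1}v$ and $v''=y_1(y_2y_1)^{M-1}v$. As $M=q_1+1/q_2$, the element $(y_2y_1)^Mv-q_1q_2(y_1y_2)^Mv$ is killed by $x_1$ and $x_2$. It is killed by $x_3$ because $M\ge2$ and $y_1y_2y_1h_3=y_2y_1y_2h_3=0$.

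The same holds for the other indices and for the $X_i$. So the relations hold in $\g$, and the quotient $\hat\g$ of $\bar\g(A)$ by them is $\hat\n^-\oplus\h\oplus\hat\n^+$, where $\hat\n^-$ has the stated presentation. The relations give $(y_1y_2)^{M+1}v=(y_2y_1)^{M+1}v=0$, so $(\ad F_1)^{M+1}Y_3=0$. Thus each $\ad F_i$ is nilpotent on all generators, and locally nilpotent on $\hat\g$.

We finish as in \cite{CSY}. Suppose that $x\ne0$ is a vector of least height in the kernel of $\hat\n^-\to\n^-$, of weight $\mu$. It is killed by all $X_j$, so $\mu\in D$ by Lemma~\ref{hw}. Write $x=\partial u$ for a two-chain $u$ of $\hat\n^-$. In weight $\mu$, the map $\partial:C_3\to C_2$ is the same for $\hat\n^-$ and $\n^-$. For $\n^-$ the chain $u$ is a cycle, hence a boundary by Corollary~\ref{vanish}. So it is a boundary for $\hat\n^-$, and $x=0$. The positive part is treated by symmetry.
\end{proof}

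\subsection{Root multiplicities}

By \cite{H08}, the irreducible highest weight module $L(\lambda)$ is integrable exactly when $\lambda\in P^+\cup\{0\}$. Since $s_i\alpha_i=-\alpha_{i+1}$, the orbit $\Phi=W\alpha_1$ contains all $\pm\alpha_j$. Put $\Phi^+=\Phi\cap\Delta^+$. By \eqref{values}, every $\alpha_j$ is $\le0$ on $H_1+H_2+H_3$. Hence
\begin{equation}\label{disjoint}
D\cap\textstyle\sum_j\mathbb R_{\ge0}\alpha_j=\emptyset.
\end{equation}

\begin{lemma}\label{anti}
Let $\lambda\in P^+\cup\{0\}$ and write $R\ch L(\lambda)=\sum c(\mu)e^\mu$. Then $c(s_i\mu)=-c(\mu)$, except possibly when $\lambda=0$ and $\mu\in\Z\alpha_i+\Z\alpha_{i+1}$.
\end{lemma}

\begin{proof}
Let $\mathfrak u$ be the sum of the negative root spaces whose roots involve $\alpha_{i+2}$. Then $R=R_i\sum_k(-1)^k\ch\Lambda^k\mathfrak u$, where
\begin{equation}\label{Ri}
R_i=\frac{1-e^{-\beta_i}}{(1+e^{-\alpha_i})(1+e^{-\alpha_{i+1}})}=1-\frac{e^{-\alpha_i}}{1+e^{-\alpha_i}}-\frac{e^{-\alpha_{i+1}}}{1+e^{-\alpha_{i+1}}}.
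\end{equation}
As a rational function, $R_i$ changes sign under $s_i$.

Grade $\Lambda\mathfrak u$ and $L(\lambda)$ by the coefficient of $\alpha_{i+2}$. The homogeneous pieces are finite-dimensional modules over the corresponding $\mathfrak{sl}(2|1)$, so their characters are $s_i$-invariant. For $j\in\{i,i+1\}$, a piece on which $h_j$ is invertible equals $\ker X_j\oplus Y_j\ker X_j$, and its character is divisible by $1+e^{-\alpha_j}$. If this holds for both $j$, the product of the character with $R_i$ is a finite sum which changes sign under $s_i$.

By \eqref{irr}, it holds for all pieces of $\Lambda\mathfrak u$ of nonzero degree. This settles $\lambda=0$. For $\lambda\in P^+$ it holds for all pieces of $L(\lambda)$. Indeed, the weights of $L(\lambda)$ are rational combinations of the simple roots by \eqref{values}. A weight $\mu$ with $\mu(h_j)=0$ lies in $\mathbb Q\alpha_j$, so $-\mu\in W\mu$ is also a weight. Then $2\lambda=(\lambda-\mu)+(\lambda+\mu)$ contradicts \eqref{disjoint}.
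\end{proof}

\begin{theorem}\label{denom}
The function $\eta(w\alpha_1)=\det w$ on $\Phi$ is well defined, and
\[
R=1-\sum_{\alpha\in\Phi^+}\eta(\alpha)\frac{e^{-\alpha}}{1+e^{-\alpha}}.
\]
\end{theorem}

\begin{proof}
Write $R=\sum r(\gamma)e^{-\gamma}$. Then $r(\gamma)$ is the Euler characteristic of the homology of $\n^-$ in weight $-\gamma$. By \eqref{Ri}, $r(k\alpha_j)=(-1)^k$ for $k\geq0$, and $r$ vanishes on all other $\gamma$ which omit a simple root.

Suppose that $\gamma$ involves all simple roots and $r(\gamma)\ne0$. Then $-\gamma\notin D$ by Corollary~\ref{vanish}, and no $\gamma(H_i)$ vanishes by Lemma~\ref{anti}. So some $s_i\gamma$ has smaller height, and $r(s_i\gamma)\ne0$. By induction, $\gamma=k\alpha$ with $k\ge1$ and $\alpha\in\Phi^+$. The elements of $\Phi$ are primitive in the root lattice, so $k$ and $\alpha$ are unique.

For $k\ge1$ and $\alpha\in\Phi^+$ put $\eta_k(\pm\alpha)=\pm(-1)^kr(k\alpha)$. Then $\eta_k(\alpha_j)=1$. We also have $\eta_k(s_i\alpha)=-\eta_k(\alpha)$ on $\Phi$. For $\pm\alpha_i$ and $\pm\alpha_{i+1}$ this is immediate, and for the other roots it is Lemma~\ref{anti}. Hence $\eta_k(w\alpha_1)=\det w$ for every $k$, which proves both assertions.
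\end{proof}

Comparing coefficients in order of height gives every root multiplicity. For example, for $Q^\pm(-1,-1,-2)$ the dimensions of $\g_1,\dots,\g_8$ are $3,3,2,3,4,5,6,6$. We also obtain the exact rate of growth.

\begin{corollary}
Let $R(z)$ be obtained from $R$ by putting all $e^{-\alpha_j}=z$. This series converges for $|z|<1$ and has a least zero $z_0$ in $(0,1)$. Moreover $\limsup_N(\dim\g_N)^{1/N}=1/z_0$.
\end{corollary}

\begin{proof}
At most $(N+1)^2$ elements of $\Phi^+$ have height $N$, which gives convergence. The series $1/R(z)$ is the Hilbert series of $U(\n^+)$. By the product formula it has the same radius of convergence as $\sum_{N>0}\dim\g_Nz^N$, and this radius is less than $1$ by Lemma~\ref{indef}. By Pringsheim's theorem the radius is a pole of $1/R(z)$.
\end{proof}

\section{Integrable modules}

\begin{theorem}\label{modules}
Let $A$ be the matrix \eqref{Q} and let $\lambda\in P^+$. Then the contravariant form of $L(\lambda)$ is positive definite, and
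\[
\ch L(\lambda)=R^{-1}\sum_{w\in W}\det(w)\,e^{w\lambda}.
\]
Every integrable highest weight module of $\g(A)$ is irreducible.
\end{theorem}

\begin{proof}
Put $V=L(\lambda)$. We prove positivity on $V_\mu$, $\mu\ne\lambda$, by induction on the height of $\lambda-\mu$. If $\mu(H_i)<0$ for some $i$, then $\tau_i$ is an isometry onto a weight space which has already been treated. Otherwise $\mu\in\overline D$. Fix any $\nu\in D$. By Proposition~\ref{pos} and induction, Corollary~\ref{use}(1) applies with $k=1$. So the form is positive semidefinite on $V_\mu=\partial C_1^\mu$. It is nondegenerate because $V$ is irreducible, hence it is positive definite.

Corollary~\ref{use}(2) now gives
\begin{equation}\label{homology}
\mathrm H_k(\n^-,V)_\mu=0\qquad(k\ge1,\ \mu\in D),
\end{equation}
while $\mathrm H_0(\n^-,V)$ is one-dimensional of weight $\lambda$. The coefficient $c(\mu)$ of Lemma~\ref{anti} is the Euler characteristic in weight $\mu$. So $c(\lambda)=1$, and $c$ vanishes elsewhere on $D$.

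The support of $c$ is $W$-invariant and lies below $\lambda$. In each of its orbits, an element $\mu$ with $\lambda-\mu$ of least height lies in $\overline D$. By Lemma~\ref{anti} it is fixed by no $s_i$, so it lies in $D$ and equals $\lambda$. The stabilizer of $\lambda$ in $W$ is trivial, and the character formula follows.

Finally, let $V'$ be an integrable module of highest weight $\lambda$. By Lemma~\ref{hw}, $\lambda\in P^+\cup\{0\}$. Suppose that the maximal proper submodule $N$ is nonzero, and let $\mu$ be a maximal weight of $N$. Then $\mu\in P^+\cup\{0\}$, and $\mu\ne0$ by \eqref{disjoint}. In the exact sequence
\[
\mathrm H_1(\n^-,L(\lambda))_\mu\longrightarrow(N/\n^-N)_\mu\longrightarrow(V'/\n^-V')_\mu
\]
the first term vanishes by \eqref{homology} or Corollary~\ref{vanish}. The last term vanishes because $\mu\ne\lambda$. The middle term is $N_\mu\ne0$, which is a contradiction.
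\end{proof}

\end{document}
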